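\documentclass[reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\dive}{div}
\def\R{\mathbb R}
\def\O{\Omega}
\def\p{\partial}
\def\eps{\varepsilon}
\def\sig{\sigma}
\def\dt{\Delta t}
\def\d{{\rm d}}
\def\ov#1{\overline{#1}}
\def\n{\boldsymbol n}
\def\x{\boldsymbol x}
\def\bJ{\mathbf J}
\def\bV{\mathbf V}
\def\Aa{\mathcal A}
\def\Cc{\mathcal C}
\def\Dd{\mathcal D}
\def\Ee{\mathcal E}
\def\Kk{\mathcal K}
\def\Rr{\mathcal R}
\def\Tt{\mathcal T}
\def\uin{u^{\rm in}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
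\title[Finite Volumes for quantum drift-diffusion]{Convergence of the Scharfetter--Gummel Finite Volume scheme for the Transient Quantum Drift-Diffusion Model in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time-dependent quantum drift-diffusion system, in which a fourth order equation for the carrier concentration is coupled with a Poisson equation. The domain is a polyhedron of dimension at most three with biased contacts. The Bohm potential enters the Scharfetter--Gummel flux as an excess chemical potential. We show that the resulting finite volume scheme has positive solutions for every time step and converges on unstructured admissible meshes. Neither convexity of the domain, nor smallness of the data, nor positivity or smoothness of the solution is assumed. The limit is characterized as the unique entropy solution of the system.
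\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

The quantum drift-diffusion model, also known as the density-gradient model, describes charge transport in semiconductor devices that are small enough for confinement and tunnelling to matter~\cite{AI89}. It is obtained from the classical model by adding the Bohm potential to the chemical potential. The continuity equation is then of fourth order and has no maximum principle. Device simulators commonly treat the Bohm potential as a correction of the electric potential within the Scharfetter--Gummel flux~\cite{SG69}, see~\cite{WSF01,FGLS05}. The question addressed here is whether this discretization converges for the evolution problem in two and three dimensions.

For the stationary problem, where the quasi-Fermi potential does obey a maximum principle, convergence of exponentially fitted schemes was proved in one dimension in~\cite{Pin04} and in several dimensions in~\cite{CGJ11}. For the evolution problem, discretizations in time only are analyzed in~\cite{JP01,JP03}. Weak solutions with mixed boundary conditions are constructed in~\cite{Xu16}, and in~\cite{RR18} for an isentropic variant. Most other results concern the fourth order part of the model, the Derrida--Lebowitz--Speer--Spohn (DLSS) equation. Convergent space discretizations of this equation are available in one dimension~\cite{MO17,MRSS}, and a scheme on Cartesian grids with the right long-time behavior is studied in~\cite{MM16}. Recent convergence proofs for Scharfetter--Gummel schemes, such as~\cite{JSX26}, deal with second order systems. To our knowledge, no fully discrete scheme has been proved to converge for the transient model with contacts in more than one dimension.

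One obstacle is that the theory of the DLSS equation rests on $H^2$ estimates obtained by repeated integrations by parts. This is so for existence~\cite{JM08,GST09}, for Fischer's uniqueness class~\cite{Fis13}, and for the semigroup recently built by Matthes, Savar\'e and Schlichting on convex domains with Neumann conditions~\cite{MSS26}. These computations do not carry over to unstructured meshes. Moreover, $H^2$ regularity cannot be expected at a re-entrant corner or at the edge of a contact.

Our starting point is the work of Canc\`es, Chainais-Hillairet, Fuhrmann and Gaudeul~\cite{CCFG} on a second order model. They write the Scharfetter--Gummel flux with an excess chemical potential as a \emph{face concentration} times the jump of the electrochemical potential. They show that this concentration is a mean of the two cell values, and they compare it with the mean for which a discrete chain rule is exact. For the quantum model, the relevant chain rule holds for the geometric mean. The ratio of the two means, which is bounded in~\cite{CCFG}, is unbounded here. We show instead that their difference has a favourable sign, up to a term that disappears in the limit (Lemma~\ref{lem:sign}). This gives a bound on a discrete Laplacian on every admissible mesh, and no $H^2$ estimate is needed.

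\subsection{A unipolar quantum drift-diffusion model with contacts}

Let $\O\subset\R^d$, $d\le3$, be a bounded connected open polyhedral set with Lipschitz boundary, let $T>0$ and $Q_T=(0,T)\times\O$. The concentration $c=u^2$, with $u\geq0$, and the electric potential $\Phi$ solve
\be\label{eq:cons}
\p_tc+\dive\bJ=0,\qquad \bJ=-c\nabla\mu,\qquad \mu=\log c+\Phi-\eps^2\frac{\Delta u}{u}\qquad\text{in }Q_T,
\ee
\be\label{eq:Poisson}
-\lambda^2\Delta\Phi=c+c^{dp}\qquad\text{in }Q_T.
\ee
The scaled Planck constant $\eps>0$, the Debye length $\lambda>0$ and the doping profile $c^{dp}\in L^\infty(\O)$ are given. The contacts form a set $\Gamma_D\subset\p\O$, which is a nonempty finite union of closed $(d-1)$-dimensional polytopes. The remaining part $\Gamma_N=\p\O\setminus\Gamma_D$ is insulating. We impose
\be\label{eq:BC}
(u,\mu,\Phi)=(u^D,\mu^D,\Phi^D)\ \text{ on }\Gamma_D,\qquad
\nabla u\cdot\n=\bJ\cdot\n=\nabla\Phi\cdot\n=0\ \text{ on }\Gamma_N.
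\ee
The functions $u^D,\mu^D,\Phi^D$ are independent of time and belong to $C^1(\ov\O)$, the space of restrictions of $C^1(\R^d)$ functions, and $u^D>0$ on $\ov\O$. As $\mu^D$ need not be constant, the applied bias is arbitrary. Let $H^1_D$ be the space of functions of $H^1(\O)$ with zero trace on $\Gamma_D$. The initial condition is
\be\label{eq:init}
u_{|t=0}=\uin\in u^D+H^1_D,\qquad \uin\ge0,
\ee
so that vacuum is allowed. The scheme is based on the following form of the flux:
\be\label{eq:excess}
\bJ=-\nabla c-c\nabla W,\qquad W=\mu-\log c=\Phi-\eps^2\frac{\Delta u}u.
\ee

\subsection{Entropy structure and entropy solutions}

We denote by $\|\cdot\|_p$ the norm of $L^p(\O)$. For $v\in H^1(\O)$, we write $\Delta v=f\in L^2(\O)$ if $\int_\O\nabla v\cdot\nabla\varphi=-\int_\O f\varphi$ for all $\varphi\in H^1_D$. This includes the Neumann condition on $\Gamma_N$. It is enough to take $\varphi\in C^1(\ov\O)\cap H^1_D$, since this space is dense in $H^1_D$~\cite{Ber11}. Set
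\[
\Kk=\{w\in u^D+H^1_D\ ;\ w\ge0,\ \Delta w\in L^2(\O)\}.
\]
The elements of $\Kk$ are bounded by Proposition~\ref{prop:Linf}. Let $\Phi[u]\in\Phi^D+H^1_D$ be the solution to~\eqref{eq:Poisson} for $c=u^2$. To $u\in\Kk$ we associate
\be\label{eq:qPgG}
q=\frac{\Delta u}{\sqrt u},\qquad P=\sqrt u\,\bigl(\log u^2+\Phi[u]-\mu^D\bigr),\qquad g=P-\eps^2q,\qquad G=\sqrt u\,g,
\ee
all four being set to $0$ on $\{u=0\}$. We write $q[u]$ and $P[u]$ when needed. Since $u\in H^2_{\rm loc}(\O)$, one has $\Delta u=0$ a.e. on $\{u=0\}$, so that $\Delta u=\sqrt u\,q$ a.e. in $\O$. Where $u>0$, one has $G=u(\mu-\mu^D)$. For $u,w\in\Kk$ with $q[u]\in L^2(\O)$, we define
\be\label{eq:A}
\Aa(u,w)=\int_\O\Bigl\{G\Delta w+w\,(\eps^2q^2-Pq)-\nabla\mu^D\cdot(u\nabla w-w\nabla u)\Bigr\}.
\ee
This quantity governs the evolution of the Hellinger distance between $c$ and $w^2$.

\begin{prop}\label{prop:formal}
If $u$ is a smooth positive solution to \eqref{eq:cons}--\eqref{eq:BC}, then $\frac{\d}{\d t}\|u-w\|_2^2+\Aa(u,w)=0$ for all $w\in\Kk$.
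\end{prop}
\begin{proof}
Testing \eqref{eq:cons} with $1-w/u\in H^1_D$ gives
\[
\frac{\d}{\d t}\|u-w\|_2^2=\int_\O u^2\nabla\mu\cdot\nabla\frac wu=\int_\O\nabla\mu\cdot(u\nabla w-w\nabla u).
\]
With $\tilde\mu=\mu-\mu^D$, one has $\nabla\tilde\mu\cdot(u\nabla w-w\nabla u)=\nabla(\tilde\mu u)\cdot\nabla w-\nabla(\tilde\mu w)\cdot\nabla u$. The integral of this function is $-\int_\O\tilde\mu(u\Delta w-w\Delta u)=-\int_\O(G\Delta w-wgq)$.
\end{proof}

\begin{definition}\label{def:sol}
Let $u\in C([0,T];L^2(\O))\cap L^\infty(0,T;H^1(\O))$ satisfy $u(0)=\uin$, $u(t)\in\Kk$ for a.e. $t$, and $q\in L^2(Q_T)$. Set $c=u^2$ and $\Phi=\Phi[u]$. We call $u$ a \emph{weak solution} to \eqref{eq:cons}--\eqref{eq:init} if there is $\bJ\in L^2(0,T;L^{3/2}(\O))^d$ with the following properties.
\begin{itemize}
\item For all $\varphi\in C^1(\ov{Q_T})$ vanishing on $\Gamma_D$ and at $t=T$,
\be\label{eq:weak1}
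\iint_{Q_T}(c\,\p_t\varphi+\bJ\cdot\nabla\varphi)+\int_\O(\uin)^2\varphi(0,\cdot)=0.
\ee
\item For all $\bV\in C^1(\ov{Q_T})^d$ with $\bV\cdot\n=0$ on $\Gamma_N$,
\be\label{eq:weak2}
\iint_{Q_T}(\bJ+c\nabla\mu^D)\cdot\bV=\iint_{Q_T}G\,(u\dive\bV+2\nabla u\cdot\bV).
\ee
\end{itemize}
A weak solution is an \emph{entropy solution} if, for all $w\in\Kk$ and $0\le s\le t\le T$,
\be\label{eq:entropy}
\|u(t)-w\|_2^2+\int_s^t\Aa(u,w)\le\|u(s)-w\|_2^2.
\ee
\end{definition}

Formally, the right-hand side of~\eqref{eq:weak2} is $\iint(\mu-\mu^D)\dive(c\bV)$. Thus \eqref{eq:weak2} expresses $\bJ=-c\nabla\mu$ together with $\mu=\mu^D$ on $\Gamma_D$, and it determines $\bJ$. All the terms above make sense. Indeed, $P\in L^\infty(0,T;L^2(\O))$ by the Sobolev embedding and $\|\Delta u\|_{12/7}\le\|u\|_6^{1/2}\|q\|_2$, so that Proposition~\ref{prop:Linf} gives
\be\label{eq:integrability}
\|u\|_\infty\le C(1+\|q\|_2)\in L^2(0,T),\qquad\|\Delta u\|_2+\|G\|_2\le C(1+\|q\|_2)^{3/2}\in L^{4/3}(0,T).
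\ee
By Proposition~\ref{prop:formal}, smooth positive solutions are entropy solutions. Condition~\eqref{eq:entropy} is modelled on B\'enilan's integral solutions~\cite{Ben72}. It exploits the monotonicity of the DLSS operator with respect to $\sqrt c$, which was noticed in~\cite{JP00} and is the basis of~\cite{Fis13,MSS26}.

\section{Finite Volume approximation}

The mesh and the discrete notations are introduced in Section~\ref{ssec:mesh} and the scheme in Section~\ref{ssec:scheme}. Our results are stated in Section~\ref{ssec:main}.

\subsection{Discretization in space and time}\label{ssec:mesh}

We use the usual meshes for two-point flux approximations~\cite{EGH00}.

\begin{definition}\label{def:mesh}
An \emph{admissible mesh} consists of finite sets of cells $\Tt$, of faces $\Ee$, and of points $\x_K\in K$, $K\in\Tt$, with the following properties.
\begin{enumerate}
\item The cells are disjoint open convex polyhedra whose closures have union $\ov\O$. Their measures are denoted by $m_K$.
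\item The faces are non-overlapping $(d-1)$-dimensional polytopes, of measures $m_\sig>0$, and $\p K$ is the union of a subset $\Ee_K$ of $\Ee$. A face is either the interface $K|L$ of two cells ($\sig\in\Ee_{\rm int}$), or a part of $\Gamma_D$ ($\sig\in\Ee^D$), or a part of $\ov{\Gamma_N}$ ($\sig\in\Ee^N$).
\item If $\sig=K|L$, then $\x_L-\x_K$ is orthogonal to $\sig$. If $\sig\in\Ee_K$ lies on $\p\O$, then $\x_\sig-\x_K$ is orthogonal to $\sig$ for some $\x_\sig\in\sig$.
\end{enumerate}
\end{definition}

For a boundary face $\sig\in\Ee_K$ we also write $\sig=K|L$, where $L$ stands for $\sig$ itself. We set $d_\sig=|\x_L-\x_K|$ and $\tau_\sig=m_\sig/d_\sig$. The diamond $\Diamond_\sig$ is the union of the one or two cones with base $\sig$ and apex at an adjacent cell center. Its measure is $m_\sig d_\sig/d$. Let $h_\Tt=\max_K{\rm diam}(K)$. The regularity $\zeta_\Tt>0$ is the largest number such that, for all $K$ and $\sig\in\Ee_K$, the distance from $\x_K$ to the hyperplane of $\sig$ is at least $\zeta_\Tt\max(d_\sig,{\rm diam}(K))$. Then
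\be\label{eq:reg}
d_\sig\le2h_\Tt,\qquad\sum_{\sig\in\Ee_K}m_\sig d_\sig\le\frac d{\zeta_\Tt}m_K.
\ee
The time grid is $0=t_0<\dots<t_N=T$, with $\dt_n=t_n-t_{n-1}$ and $\ov\dt=\max_n\dt_n$.

Let $X=\R^{\Tt\cup\Ee^D}$, and let $X_0$ be the subspace of vectors vanishing on $\Ee^D$. Nonlinear operations act componentwise. In discrete expressions, a continuous function stands for its values at the points $\x_K$ and $\x_\sig$. In integrals and $L^p$ norms, a vector $v$ stands for the function equal to $v_K$ on $K$. We fix an orientation $\sig=K|L$ of each face and set $\n_\sig=(\x_L-\x_K)/d_\sig$ and $D_\sig v=v_L-v_K$. The symbol $\sum_\sig$ denotes a sum over $\Ee_{\rm int}\cup\Ee^D$. We define
\[
\langle v,w\rangle=\sum_{K\in\Tt}m_Kv_Kw_K,\qquad[v,w]=\sum_\sig\tau_\sig D_\sig vD_\sig w,\qquad|v|_\Tt=[v,v]^{1/2},
\]
\[
(\Delta_\Tt v)_K=\frac1{m_K}\sum_{\sig=K|L\in\Ee_K\setminus\Ee^N}\tau_\sig(v_L-v_K),
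\]
so that $\langle\Delta_\Tt v,\varphi\rangle=-[v,\varphi]$ for $v\in X$ and $\varphi\in X_0$.

Two classical inequalities will be used, see~\cite{BCF15,EGH00}. There is $C$, depending only on $\O$, $\Gamma_D$ and a lower bound on $\zeta_\Tt$, such that
\be\label{eq:Sob}
\|v\|_6\le C|v|_\Tt\quad\forall v\in X_0,\qquad\quad|\Pi\varphi|_\Tt\le C\|\varphi\|_{H^1(\O)}\quad\forall\varphi\in H^1_D,
\ee
where $\Pi\varphi\in X_0$ is the vector of the cell averages of $\varphi$.

\subsection{The Finite Volume scheme}\label{ssec:scheme}

The unknowns are $u^n\in u^D+X_0$ and $\Phi^n\in\Phi^D+X_0$, and we set $c^n=(u^n)^2$. The values $u_K^0$ and $c^{dp}_K$ are the averages of $\uin$ and $c^{dp}$ over $K$. The potential solves
\be\label{eq:schemePhi}
-\lambda^2(\Delta_\Tt\Phi^n)_K=c_K^n+c_K^{dp},\qquad K\in\Tt,\ n\ge0.
\ee
For $n\ge1$ we require $u^n>0$ and
\be\label{eq:schemec}
m_K\frac{c_K^n-c_K^{n-1}}{\dt_n}+\sum_{\sig\in\Ee_K\setminus\Ee^N}F_{K\sig}^n=0,\qquad K\in\Tt.
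\ee
In view of~\eqref{eq:excess}, we introduce the modified potential
\be\label{eq:schemeW}
W_K^n=\Phi_K^n-\eps^2\frac{(\Delta_\Tt u^n)_K}{u_K^n}\quad(K\in\Tt),\qquad W_\sig^n=\mu^D(\x_\sig)-\log c_\sig^n\quad(\sig\in\Ee^D).
\ee
With $B(y)=y/(e^y-1)$ and $B(0)=1$, the numerical flux is
\be\label{eq:schemeF}
F_{K\sig}^n=\tau_\sig\bigl\{B(W_L^n-W_K^n)\,c_K^n-B(W_K^n-W_L^n)\,c_L^n\bigr\},\qquad\sig=K|L.
\ee
This is the flux called Sedan flux in~\cite{CCFG}, with the Bohm potential as excess chemical potential. The discrete quasi-Fermi potential is $\mu^n=\log c^n+W^n\in\mu^D+X_0$.

\subsection{Main results and organisation of the paper}\label{ssec:main}

Let $H(c)=c\log c-c+1$. For $c\in[0,\infty)^\Tt$, let $u\in u^D+X_0$ have cell values $\sqrt{c_K}$, and let $\Phi$ be given by~\eqref{eq:schemePhi}. The discrete free energy is
\[
E_\Tt(c)=\eps^2|u|_\Tt^2+\langle H(c),1\rangle+\frac{\lambda^2}2|\Phi-\Phi^D|_\Tt^2+\langle c,\Phi^D-\mu^D\rangle.
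\]
Our first result concerns a fixed mesh and is proved in Section~\ref{sec:fixed}.

\begin{theorem}\label{thm:existence}
For every admissible mesh and every time grid, the scheme \eqref{eq:schemePhi}--\eqref{eq:schemeF} has a solution with $u^n>0$ for $1\le n\le N$. Every solution satisfies $F^n_{K\sig}D_\sig\mu^n\le0$ and
\be\label{eq:energy}
E_\Tt(c^n)-E_\Tt(c^{n-1})\le\dt_n\sum_\sig F^n_{K\sig}D_\sig(\mu^n-\mu^D).
\ee
In particular, the free energy is nonincreasing if $\mu^D$ is constant.
\end{theorem}

Consider now a sequence of admissible meshes $\Tt_m$ and of time grids such that
\be\label{eq:sequence}
h_{\Tt_m}\to0,\qquad\ov\dt_m\to0,\qquad\inf_m\zeta_{\Tt_m}>0,
\ee
and choose any solution to the scheme for each $m$. We set $(u_m,\Phi_m)(t)=(u^n,\Phi^n)$ for $t\in(t_{n-1},t_n]$ and $(u_m,\Phi_m)(0)=(u^0,\Phi^0)$. The approximate flux $\bJ_m$ equals $d\,F_{K\sig}^n\n_\sig/m_\sig$ on $(t_{n-1},t_n]\times\Diamond_\sig$, and $0$ if $\sig\in\Ee^N$. The following theorem is the main result of the paper.

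\begin{theorem}\label{thm:convergence}
Under assumption \eqref{eq:sequence}, problem \eqref{eq:cons}--\eqref{eq:init} has exactly one entropy solution $u$. Let $\Phi$ and $\bJ$ be its potential and its flux. Then, for the whole sequence and for all $1\le p<6$,
\[
\sup_{t\in[0,T]}\Bigl(\|u_m(t)-u(t)\|_p+\|\Phi_m(t)-\Phi(t)\|_p\Bigr)\longrightarrow0,\qquad\bJ_m\rightharpoonup\bJ\ \text{ in }L^2(0,T;L^{3/2}(\O))^d.
\]
\end{theorem}

Uniqueness follows from a stability estimate, which does not involve any mesh.

\begin{theorem}\label{thm:stability}
Let $u$ and $\tilde u$ be entropy solutions for the same data, except possibly the initial ones. Then
\[
\|u(t)-\tilde u(t)\|_2\le e^{\Lambda t}\|u(0)-\tilde u(0)\|_2,\qquad0\le t\le T,
\]
where $\Lambda$ depends only on $\eps$, $\lambda$, $\O$, $\Gamma_D$ and the norms of $u,\tilde u$ in $L^\infty(0,T;L^3(\O))$.
\end{theorem}

Let us comment on these statements. No relation between $h_\Tt$ and $\ov\dt$ is required. Assumption~\eqref{eq:sequence} is met, for example, by uniform refinements of an acute triangulation when $d=2$, and of a rectangular grid on a union of boxes when $d=3$. If a smooth positive solution exists, it is the limit of the scheme. On the other hand, we obtain no convergence rate, our constants depend on $\eps$, and we do not claim that every weak solution is an entropy solution.

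Section~\ref{sec:convergence} shows that a subsequence converges to an entropy solution. Section~\ref{sec:uniqueness} contains the proof of Theorem~\ref{thm:stability} and completes that of Theorem~\ref{thm:convergence}.

\section{Numerical analysis on a fixed mesh}\label{sec:fixed}

We first study the flux through a single face. The a priori estimates are derived in Section~\ref{ssec:apriori} and feed a topological degree argument in Section~\ref{ssec:existence}.

\subsection{Face concentration and geometric mean}\label{ssec:face}

In this subsection, $\sig=K|L$ is fixed, the values $u_K,u_L>0$ and $W_K,W_L\in\R$ are arbitrary, $c=u^2$, $\mu=\log c+W$, and $F_{K\sig}$ is given by~\eqref{eq:schemeF}. Let $S(z)=\sinh(z)/z$, with $S(0)=1$. We define the face concentration and the relative jump of $u$ by
\be\label{eq:C}
\Cc_\sig=u_Ku_L\,\frac{S(D_\sig\mu/2)}{S(D_\sig W/2)},\qquad\rho_\sig=\frac{|D_\sig u|}{\max(u_K,u_L)}\in[0,1).
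\ee
The mean value property in the next lemma is that of~\cite[Lemma 3.1]{CCFG}.

\begin{lemma}\label{lem:mean}
One has $F_{K\sig}=-\tau_\sig\Cc_\sig D_\sig\mu$ and
\be\label{eq:mean}
\min(u_K,u_L)\le\sqrt{\Cc_\sig}\le\max(u_K,u_L),\qquad|\Cc_\sig-u_Ku_L|\le\sqrt{\Cc_\sig}\,|D_\sig u|.
\ee
\end{lemma}
\begin{proof}
Since $B(y)=e^{-y/2}/S(y/2)$, we get
\[
F_{K\sig}=\tau_\sig\frac{u_Ku_L}{S(D_\sig W/2)}\bigl(e^{-D_\sig\mu/2}-e^{D_\sig\mu/2}\bigr)=-\tau_\sig\Cc_\sig D_\sig\mu.
\]
The function $\log S$ is $1$-Lipschitz continuous, as $|\coth z-1/z|<1$. Moreover $|D_\sig\mu-D_\sig W|/2=|\log(u_K/u_L)|$. The bounds on $\sqrt{\Cc_\sig}$ follow. Finally, if $0<b\le r\le a$, then $(r-a)(r+b)\le0\le(r+a)(r-b)$, which means $|r^2-ab|\le r(a-b)$.
\end{proof}

The proof of Proposition~\ref{prop:formal} uses the identity $u^2\nabla(w/u)=u\nabla w-w\nabla u$. Its discrete form involves the geometric mean $u_Ku_L$ of $c_K$ and $c_L$:
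\be\label{eq:chain}
u_Ku_LD_\sig(w/u)=u_Kw_L-u_Lw_K=u_KD_\sig w-w_KD_\sig u.
\ee
We therefore have to replace $\Cc_\sig$ by $u_Ku_L$. The ratio $u_Ku_L/\Cc_\sig$ tends to $u_K/u_L$ as $D_\sig W\to+\infty$, and we control neither $W$ nor $u_K/u_L$. The following one-sided bound is the key to our analysis. Its right-hand side does not depend on $W$.

\begin{lemma}\label{lem:sign}
There holds
\be\label{eq:sign}
(\Cc_\sig-u_Ku_L)\,D_\sig\mu\,D_\sig(1/u)\le\rho_\sig\,D_\sig u\,D_\sig\log u.
\ee
\end{lemma}
\begin{proof}
Both sides are symmetric in $K$ and $L$, so we assume $a=u_K\ge b=u_L$. Set $\ell=\log(a/b)\ge0$ and $f=D_\sig\mu$. Then $D_\sig W=f+2\ell$ and $D_\sig(1/u)=(a-b)/(ab)\ge0$. Since $S$ is even and increasing on $\R_+$, the difference $\Cc_\sig-ab$ has the sign of $|f|-|f+2\ell|$. It is nonpositive if $f\ge0$ and nonnegative if $f\le-\ell$. In both cases the left-hand side of~\eqref{eq:sign} is nonpositive. If $-\ell<f<0$, the bound $\Cc_\sig\ge b^2$ yields
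\[
(\Cc_\sig-ab)\,f\,\frac{a-b}{ab}\le b(a-b)\,\ell\,\frac{a-b}{ab}=\rho_\sig(a-b)\,\ell.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:remainder}
Let $0<\delta\le1$ and $w_K,w_L\in[\delta,1/\delta]$. Then
\[
(\Cc_\sig-u_Ku_L)\,D_\sig\mu\,D_\sig(w/u)\le\frac2\delta\Bigl(\rho_\sig D_\sig u\,D_\sig\log u+\sqrt{\Cc_\sig}\,|D_\sig\mu|\,|D_\sig w|^2\Bigr).
\]
\end{lemma}
\begin{proof}
Assume again $a=u_K\ge b=u_L$, and write $D_\sig(w/u)=w_LD_\sig(1/u)+D_\sig w/a$. If $|D_\sig w|/a\le w_LD_\sig(1/u)$, then $D_\sig(w/u)=\gamma D_\sig(1/u)$ for some $\gamma\in[0,2/\delta]$, and Lemma~\ref{lem:sign} applies. Otherwise, $|D_\sig(w/u)|\le2|D_\sig w|/a$ and $(a-b)/a\le(a-b)/b\le|D_\sig w|/\delta$. The last inequality in~\eqref{eq:mean} then bounds the left-hand side by $\frac2\delta\sqrt{\Cc_\sig}|D_\sig\mu||D_\sig w|^2$.
\end{proof}

\subsection{Uniform a priori estimates}\label{ssec:apriori}

We consider a solution to the scheme. For later use, we allow in this subsection any nonnegative $u^0\in u^D+X_0$ and any time steps whose sum is at most $T$. The constants $C$ depend only on $\O$, $\Gamma_D$, $T$, $\eps$, $\lambda$, $c^{dp}$, the boundary data, a lower bound on $\zeta_\Tt$, and an upper bound on $|u^0|_\Tt$. For the initial vector of Section~\ref{ssec:scheme}, the last bound is uniform. Indeed, \eqref{eq:Sob} applies to $\uin-u^D$, and the cell averages of $u^D$, completed by the values $u^D(\x_\sig)$, have jumps of size $O(d_\sig)$.

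By Lemma~\ref{lem:mean}, equation~\eqref{eq:schemec} amounts to
\be\label{eq:var}
\langle c^n-c^{n-1},\varphi\rangle=-\dt_n\sum_\sig\tau_\sig\Cc_\sig^nD_\sig\mu^nD_\sig\varphi,\qquad\forall\varphi\in X_0.
\ee
We denote the dissipation by $\Dd^n=\sum_\sig\tau_\sig\Cc^n_\sig|D_\sig\mu^n|^2$.

\begin{prop}\label{prop:energy}
Inequality \eqref{eq:energy} holds, and
\[
\max_{0\le n\le N}\bigl(|u^n|_\Tt+\|u^n\|_6+|\Phi^n|_\Tt+\|\Phi^n\|_6\bigr)+\sum_{n=1}^N\dt_n\Dd^n\le C.
\]
\end{prop}
\begin{proof}
The function $(a,b)\mapsto(\sqrt a-\sqrt b)^2$ is convex and $\Phi$ is affine in $c$, so $E_\Tt$ is convex on $[0,\infty)^\Tt$. At $c^n>0$, its partial derivative with respect to $c_K$ is $m_K(\mu_K^n-\mu^D(\x_K))$. Hence $E_\Tt(c^n)-E_\Tt(c^{n-1})\le\langle c^n-c^{n-1},\mu^n-\mu^D\rangle$, which is~\eqref{eq:energy} by~\eqref{eq:var}. Young's inequality, \eqref{eq:mean} and \eqref{eq:reg} then give
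\be\label{eq:E1}
E_\Tt(c^n)-E_\Tt(c^{n-1})+\frac{\dt_n}2\Dd^n\le\frac{\dt_n}2\sum_\sig\tau_\sig\Cc^n_\sig|D_\sig\mu^D|^2\le C\dt_n(1+\|c^n\|_1).
\ee
Testing~\eqref{eq:schemePhi} with $\Phi^0-\Phi^D$ and using~\eqref{eq:Sob} shows that $E_\Tt(c^0)\le C$. For every $A>0$ one has $Ac\le H(c)+e^A$. This implies first that
\be\label{eq:E2}
E_\Tt(c^n)\ge\eps^2|u^n|_\Tt^2+\frac12\langle H(c^n),1\rangle+\frac{\lambda^2}2|\Phi^n-\Phi^D|_\Tt^2-C.
\ee
It also implies $\|c^n\|_1\le(M+Ce^A)/A$, where $M=\max_n\langle H(c^n),1\rangle$. Summing~\eqref{eq:E1} gives $M\le C+C(M+e^A)/A$, hence $M\le C$ on choosing $A$ large. The estimate follows from \eqref{eq:E1}, \eqref{eq:E2} and \eqref{eq:Sob}.
\end{proof}

For $n\ge1$, we define the cell values of $q^n$, $P^n$, $g^n$, $G^n$ by~\eqref{eq:qPgG}, with $\Delta_\Tt u^n$ and $\Phi^n$ in place of $\Delta u$ and $\Phi[u]$. We regard $g^n=\sqrt{u^n}(\mu^n-\mu^D)$ and $G^n=u^n(\mu^n-\mu^D)$ as elements of $X_0$. Proposition~\ref{prop:energy} gives $\|P^n\|_2\le C$. The next lemma lists the quantities that $q^n$ controls.

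\begin{lemma}\label{lem:q}
For $n\ge1$ and $0<\kappa\le\min_{\ov\O}u^D$,
\begin{gather}
[u^n,\log\min(u^n,\kappa)]\le C\sqrt\kappa\,\|q^n\|_2,\label{eq:vacuum}\\
[u^n,\log u^n]+\|u^n\|_\infty+\|g^n\|_2\le C(1+\|q^n\|_2),\label{eq:q1}\\
\|\Delta_\Tt u^n\|_2+\|G^n\|_2\le C(1+\|q^n\|_2)^{3/2}.\label{eq:q2}
\end{gather}
\end{lemma}
\begin{proof}
The vector $\beta=\log\min(u^n/\kappa,1)$ belongs to $X_0$ and satisfies $\sqrt{u^n}|\beta|\le\sqrt\kappa$. Since $[u^n,\beta]=-\langle q^n,\sqrt{u^n}\beta\rangle$, we obtain~\eqref{eq:vacuum}. Next,
\be\label{eq:split}
D_\sig\log u=D_\sig\log\min(u,\kappa)+D_\sig\log\max(u,\kappa),\qquad|D_\sig\log\max(u,\kappa)|\le|D_\sig u|/\kappa.
\ee
The choice $\kappa=\min u^D$ bounds $[u^n,\log u^n]$. The bound on $\|u^n\|_\infty$ follows from Proposition~\ref{prop:Linf}, because $\|\Delta_\Tt u^n\|_{12/7}\le\|u^n\|_6^{1/2}\|q^n\|_2$. The remaining bounds follow from $g^n=P^n-\eps^2q^n$, $\Delta_\Tt u^n=\sqrt{u^n}q^n$ and $G^n=\sqrt{u^n}g^n$.
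\end{proof}

We now come to the discrete version of Proposition~\ref{prop:formal}. For $w\in X$, set
\begin{align*}
\Aa^n(w)&=\langle G^n,\Delta_\Tt w\rangle+\langle w,\eps^2(q^n)^2-P^nq^n\rangle-\sum_\sig\tau_\sig D_\sig\mu^D\,(u^n_KD_\sig w-w_KD_\sig u^n),\\
\Rr^n(w)&=\sum_\sig\tau_\sig\Bigl(\rho^n_\sig D_\sig u^nD_\sig\log u^n+\sqrt{\Cc^n_\sig}\,|D_\sig\mu^n|\,|D_\sig w|^2\Bigr).
\end{align*}

\begin{prop}\label{prop:Hellinger}
Let $w\in u^D+X_0$ satisfy $\delta\le w\le1/\delta$ for some $\delta>0$. Then, for $n\ge1$,
\be\label{eq:Hellinger}
\|u^n-w\|_2^2-\|u^{n-1}-w\|_2^2+\dt_n\Aa^n(w)\le\frac2\delta\dt_n\Rr^n(w).
\ee
\end{prop}
\begin{proof}
We take $\varphi=1-w/u^n\in X_0$ in~\eqref{eq:var}. For $a>0$ and $b\ge0$,
\[
(a^2-b^2)(1-w_K/a)=(a-w_K)^2-(b-w_K)^2+w_K(a-b)^2/a.
\]
Therefore
\[
\|u^n-w\|_2^2-\|u^{n-1}-w\|_2^2\le\dt_n\sum_\sig\tau_\sig\Cc_\sig^nD_\sig\mu^nD_\sig(w/u^n).
\]
By Lemma~\ref{lem:remainder} and~\eqref{eq:chain}, the last sum is at most
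\[
\sum_\sig\tau_\sig D_\sig\mu^n\,(u^n_Kw_L-u^n_Lw_K)+\frac2\delta\Rr^n(w).
\]
Since $\mu^n-\mu^D\in X_0$ and $u^n_Kw_L-u^n_Lw_K$ is antisymmetric, a summation by parts gives
\begin{align*}
\sum_\sig\tau_\sig D_\sig(\mu^n-\mu^D)(u^n_Kw_L-u^n_Lw_K)&=-\langle\mu^n-\mu^D,u^n\Delta_\Tt w-w\Delta_\Tt u^n\rangle\\
&=-\langle G^n,\Delta_\Tt w\rangle+\langle w,g^nq^n\rangle.
\end{align*}
Adding the contribution of $\mu^D$, we recognize $-\Aa^n(w)$.
\end{proof}

\begin{prop}\label{prop:q}
One has $\sum_{n=1}^N\dt_n\|q^n\|_2^2\le C$.
\end{prop}
\begin{proof}
Let $w$ minimize $|\cdot|_\Tt$ over $u^D+X_0$. Then $\Delta_\Tt w=0$ and $|w|_\Tt\le|u^D|_\Tt\le C$. The discrete maximum principle gives $\delta\le w\le1/\delta$, with $\delta>0$ depending only on $u^D$. By Proposition~\ref{prop:energy}, \eqref{eq:reg} and~\eqref{eq:q1},
\[
\Aa^n(w)\ge\eps^2\delta\|q^n\|_2^2-C(1+\|q^n\|_2),\qquad\Rr^n(w)\le C\bigl(1+\|q^n\|_2+\sqrt{\Dd^n}\bigr).
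\]
We sum~\eqref{eq:Hellinger} over $n$ and absorb the terms that are linear in $\|q^n\|_2$.
\end{proof}

The last estimate excludes oscillations of $G^n$ at the scale of the mesh.

\begin{lemma}\label{lem:BV}
One has $\sum_{n=1}^N\dt_n\sum_\sig m_\sig|D_\sig G^n|\le C$.
\end{lemma}
\begin{proof}
We omit $n$ and set $\tilde\mu=\mu-\mu^D$. If $a=u_K\ge b=u_L$, then $D_\sig G=bD_\sig\tilde\mu-g_K(a-b)/\sqrt a$. Moreover $b\le\sqrt{\Cc_\sig}$ and $(a-b)/a\le\log(a/b)$. The case $u_K<u_L$ is symmetric, so that on every face
\[
|D_\sig G|\le\sqrt{\Cc_\sig}\,|D_\sig\tilde\mu|+(|g_K|+|g_L|)\,(D_\sig u\,D_\sig\log u)^{1/2}.
\]
The Cauchy--Schwarz inequality and~\eqref{eq:reg} give $\sum_\sig m_\sig|D_\sig G|\le C(1+\sqrt\Dd+\|g\|_2[u,\log u]^{1/2})$. We conclude with~\eqref{eq:q1} and Propositions~\ref{prop:energy} and~\ref{prop:q}.
\end{proof}

\subsection{Existence of a solution to the scheme}\label{ssec:existence}

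As in~\cite{CCFG}, we combine a topological degree argument with a lower bound that is propagated from cell to cell. The following statement completes the proof of Theorem~\ref{thm:existence}.

\begin{prop}\label{prop:existence}
For every $c^{n-1}\in[0,\infty)^\Tt$, the system \eqref{eq:schemePhi}--\eqref{eq:schemeF} has a solution $c^n\in(0,\infty)^\Tt$.
\end{prop}
\begin{proof}
The fluxes are continuous functions of $c\in(0,\infty)^\Tt$. For $\theta\in[0,1]$, set $c^{\theta}=1-\theta+\theta c^{n-1}$ and consider the system
\be\label{eq:homotopy}
m_K(c_K-c^\theta_K)+\theta\dt_n\sum_{\sig\in\Ee_K\setminus\Ee^N}F_{K\sig}(c)=0,\qquad K\in\Tt.
\ee
In this proof, constants may depend on the mesh, on $\dt_n$ and on $c^{n-1}$, but not on $\theta$. For $\theta>0$, \eqref{eq:homotopy} is one step of the scheme, of length $\theta\dt_n$, starting from $c^\theta$. By Propositions~\ref{prop:energy} and~\ref{prop:q}, its solutions satisfy $u\le C$ and $\theta(\Dd+\|q\|_2^2)\le C$.

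It follows that $|c_K-c_K^\theta|\le C\theta\sqrt\Dd\le C\sqrt\theta$. Hence there is $\theta_0>0$ such that $c\ge1/2$ whenever $\theta\le\theta_0$. If $\theta\ge\theta_0$, then $q$ is bounded, and for every $\sig=K|L\in\Ee_K\setminus\Ee^N$,
\[
\tau_\sig u_L\le m_K\sqrt{u_K}\,q_K+u_K\sum_{\sig'\in\Ee_K\setminus\Ee^N}\tau_{\sig'}\le C\sqrt{u_K}.
\]
Thus $u_K\ge u_L^2/C$. Since $\O$ is connected, every cell is linked through a finite chain of neighbors to a Dirichlet face, where $u\ge\min u^D>0$. This gives a positive lower bound on $u$.

All solutions to~\eqref{eq:homotopy} therefore lie in a compact subset of $(0,\infty)^\Tt$ independent of $\theta$. The Brouwer degree on a slightly larger box equals $1$ for $\theta=0$, hence also for $\theta=1$.
\end{proof}

\section{About the convergence towards an entropy solution}\label{sec:convergence}

We now consider a sequence satisfying~\eqref{eq:sequence}. The constants of Section~\ref{ssec:apriori} are then independent of $m$. We denote by $c_m,\mu_m,q_m,P_m,G_m,\Dd_m,\Aa_m,\Rr_m$ the functions of time that take the values with superscript $n$ on $(t_{n-1},t_n]$. The index $m$ is omitted in the notations attached to the mesh, and subsequences are not relabeled.

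\subsection{Reconstruction operators}\label{ssec:reconstruction}

We use the weakly consistent gradient of~\cite{CLP03}. For $v\in X$ and $\sig=K|L\notin\Ee^N$, set
\[
\nabla_\Tt v=d\,\frac{D_\sig v}{d_\sig}\n_\sig,\qquad v^\flat=v_K,\qquad v^\sharp=v_L\qquad\text{on }\Diamond_\sig.
\]
If $\sig\in\Ee^N\cap\Ee_K$, we set $\nabla_\Tt v=0$ and $v^\flat=v^\sharp=v_K$ on $\Diamond_\sig$. Face values such as $\Cc_\sig$ are viewed as functions that are constant on the diamonds, so that $\bJ_m=-\Cc\nabla_\Tt\mu_m$. One has $\|\nabla_\Tt v\|_2^2=d|v|_\Tt^2$, $\|\nabla_\Tt v\|_1=\sum_\sig m_\sig|D_\sig v|$ and, by~\eqref{eq:reg},
\be\label{eq:sides}
\|v^\flat-v\|_2+\|v^\sharp-v\|_2\le Ch_\Tt|v|_\Tt,\qquad\|v^\flat\|_p+\|v^\sharp\|_p\le C\bigl(\|v\|_p+\max_{\sig\in\Ee^D}|v_\sig|\bigr).
\ee
If $\varphi\in C^1(\ov\O)$, then $D_\sig\varphi/d_\sig-\nabla\varphi\cdot\n_\sig$ tends to $0$ uniformly on the diamonds. Hence, for all face values $a_\sig$,
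\be\label{eq:consistency}
\Bigl|\sum_\sig\tau_\sig a_\sig D_\sig vD_\sig\varphi-\int_\O a\nabla_\Tt v\cdot\nabla\varphi\Bigr|\le o(1)\,\|a\nabla_\Tt v\|_1.
\ee
Let $v\in X_0$ and let $\bV\in C^1(\ov\O)^d$ satisfy $\bV\cdot\n=0$ on $\Gamma_N$. Then $\int_\O v\dive\bV=-\sum_\sig D_\sig v\int_\sig\bV\cdot\n_\sig$. Comparing the means of $\bV$ over $\sig$ and $\Diamond_\sig$, we get
\be\label{eq:IBP}
\Bigl|\int_\O(\nabla_\Tt v\cdot\bV+v\dive\bV)\Bigr|\le C_\bV h_\Tt\|\nabla_\Tt v\|_1.
\ee
The same holds for all $v\in X$ if $\bV$ has compact support. In particular, $\nabla_\Tt\varphi\rightharpoonup\nabla\varphi$ in $L^2(\O)^d$ for $\varphi\in C^1(\ov\O)$. The next lemma collects standard facts, see~\cite{EGH00}.

\begin{lemma}\label{lem:Rellich}
Let $v^D\in C^1(\ov\O)$ and $v_m\in v^D+X_0$ with $|v_m|_\Tt\le C$.
\begin{enumerate}
\item Up to a subsequence, there is $v\in v^D+H^1_D$ such that $v_m\to v$ in $L^p(\O)$ for $p<6$ and $\nabla_\Tt v_m\rightharpoonup\nabla v$ in $L^2(\O)^d$. Moreover, $[v_m,\varphi]\to\int_\O\nabla v\cdot\nabla\varphi$ for all $\varphi\in C^1(\ov\O)$, and $\liminf|v_m|_\Tt\ge\|\nabla v\|_2$.
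\item If in addition $|v_m|_\Tt\to\|\nabla v\|_2$, we say that $v_m$ \emph{converges in energy}. In this case,
\be\label{eq:strong}
|v_m-\varphi|_\Tt\to\|\nabla(v-\varphi)\|_2\quad\forall\varphi\in C^1(\ov\O),\qquad\sum_\sig\tau_\sig\,\omega(D_\sig v_m)\to0,
\ee
where $\omega(y)=y^2\min(1,|y|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sequence is bounded in $BV(\O)\cap L^6(\O)$, hence relatively compact in $L^p(\O)$. Applying~\eqref{eq:IBP} to $v_m-v^D$ identifies the weak limit of the gradients and the trace of $v$ on $\Gamma_D$. The limit of $[v_m,\varphi]$ is given by~\eqref{eq:consistency}, and likewise $|\varphi|_\Tt\to\|\nabla\varphi\|_2$. Expanding $|v_m-\varphi|_\Tt^2\ge0$ and letting $\varphi\to v$ in $H^1(\O)$ gives the lower bound. The same expansion gives the first part of~\eqref{eq:strong}. Finally, $\omega(y+z)\le8y^2+8|z|^3$ and $\sum_\sig\tau_\sig|D_\sig\varphi|^3\le C_\varphi h_\Tt$. The upper limit of the sum in~\eqref{eq:strong} is thus at most $8\|\nabla(v-\varphi)\|_2^2$, which is arbitrarily small.
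\end{proof}

\subsection{Compactness properties of the approximate solutions}

\begin{prop}\label{prop:compact}
There is a function $u$, with the regularity and the initial value required in Definition~\ref{def:sol}, such that the following holds up to a subsequence.
\begin{enumerate}
\item $u_m(t)\to u(t)$ and $\Phi_m(t)\to\Phi[u(t)]$ in $L^p(\O)$, $p<6$, uniformly in $t\in[0,T]$.
\item $P_m\to P$ and $q_m\rightharpoonup\ov q$ in $L^2(Q_T)$, where $\ov q=q$ on $\{u>0\}$.
\item $\Delta_\Tt u_m\rightharpoonup\Delta u$ and $G_m\rightharpoonup G$ in $L^{4/3}(0,T;L^2(\O))$.
\item $u_m(t)$ converges in energy to $u(t)$ for a.e. $t$.
\item $\bJ_m$ converges weakly in $L^2(0,T;L^{3/2}(\O))^d$ to some $\bJ$.
\end{enumerate}
\end{prop}
\begin{proof}
By~\eqref{eq:mean} and~\eqref{eq:sides}, $\sqrt\Cc$ is bounded in $L^\infty(0,T;L^6(\O))$. Hence $\|\bJ_m\|_{3/2}\le C\sqrt{\Dd_m}$, which gives (5). For $\varphi\in C^1_c(\O)$, equation~\eqref{eq:var} then yields
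\[
|\langle c_m(t)-c_m(s),\varphi\rangle|\le C_\varphi\bigl(|t-s|+\ov\dt\bigr)^{1/2}.
\]
The functions $c_m(t)$ are uniformly bounded in $L^2(\O)$. We apply Ascoli's theorem to the piecewise affine interpolants in time of $\langle c^n,\varphi\rangle$, for a countable family of $\varphi$ that is dense in $L^2(\O)$. This gives a subsequence and a function $c$ such that $c_m(\hat t_m)\rightharpoonup c(t)$ in $L^2(\O)$ whenever $\hat t_m\to t$.

By Lemma~\ref{lem:Rellich}, $u_m(\hat t_m)$ and $\Phi_m(\hat t_m)$ are relatively compact in $L^p(\O)$. The only possible limit of $u_m(\hat t_m)$ is $u(t):=\sqrt{c(t)}$. Passing to the limit in $\lambda^2[\Phi_m,\varphi]=\langle c_m+c^{dp},\varphi\rangle$, $\varphi\in C^1(\ov\O)\cap H^1_D$, shows that the only possible limit of $\Phi_m(\hat t_m)$ is $\Phi[u(t)]$. As $\hat t_m\to t$ is arbitrary, both limits are continuous in time and the convergence is uniform. This proves (1). It also shows that $u(0)=\uin$, that $u(t)-u^D$ is bounded in $H^1_D$, and that $\nabla_\Tt u_m(t)\rightharpoonup\nabla u(t)$ for every $t$.

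The convergence of $P_m$ follows from (1), and $q_m$ has a weak limit $\ov q$ by Proposition~\ref{prop:q}. By~\eqref{eq:q2}, $\Delta_\Tt u_m=\sqrt{u_m}q_m$ and $G_m$ are bounded in $L^{4/3}(0,T;L^2(\O))$. Their weak limits are $\sqrt u\,\ov q$ and $\sqrt u(P-\eps^2\ov q)$. We multiply $[u_m,\varphi]=-\langle\Delta_\Tt u_m,\varphi\rangle$ by a bounded function of time, integrate, and pass to the limit. This shows that $u(t)\in\Kk$ for a.e. $t$, with $\Delta u=\sqrt u\,\ov q$. Hence $q=\ov q\,\mathbf 1_{\{u>0\}}\in L^2(Q_T)$, and (2) and (3) follow.

Finally, by (1) and (3),
\be\label{eq:norms}
\int_0^T|u_m|_\Tt^2=\int_0^T\Bigl([u_m,u^D]-\langle\Delta_\Tt u_m,u_m-u^D\rangle\Bigr)\longrightarrow\int_0^T\|\nabla u\|_2^2.
\ee
By Lemma~\ref{lem:Rellich}, the negative part of $|u_m(t)|_\Tt^2-\|\nabla u(t)\|_2^2$ tends to $0$ for every $t$, and it is bounded. Together with~\eqref{eq:norms}, this shows that the difference tends to $0$ in $L^1(0,T)$. A further extraction gives (4).
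\end{proof}

\subsection{Convergence towards a weak solution}

\begin{prop}\label{prop:weak}
The limits $u$ and $\bJ$ satisfy \eqref{eq:weak1} and \eqref{eq:weak2}.
\end{prop}
\begin{proof}
Let $\varphi$ be as in~\eqref{eq:weak1} and $\varphi^n=\varphi(t_n,\cdot)$. Testing~\eqref{eq:var} with $\varphi^{n-1}$ and summing gives
\[
\sum_{n=1}^N\langle c^n,\varphi^n-\varphi^{n-1}\rangle+\langle c^0,\varphi^0\rangle-\sum_{n=1}^N\dt_n\sum_\sig\tau_\sig\Cc_\sig^nD_\sig\mu^nD_\sig\varphi^{n-1}=0.
\]
By~\eqref{eq:consistency} and Proposition~\ref{prop:compact}, the limit of this identity is~\eqref{eq:weak1}.

Let $\bV$ be as in~\eqref{eq:weak2}. On each face, $u_Ku_LD_\sig(\mu-\mu^D)=D_\sig(uG)-(G_K+G_L)D_\sig u$. Therefore
\be\label{eq:Jsplit}
-\bJ_m=\mathbf T_1+\mathbf T_2+\mathbf T_3-\mathbf T_4,
\ee
where
\begin{align*}
\mathbf T_1&=(\Cc-u_m^\flat u_m^\sharp)\nabla_\Tt\mu_m,&\mathbf T_2&=u_m^\flat u_m^\sharp\nabla_\Tt\mu^D,\\
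\mathbf T_3&=\nabla_\Tt(u_mG_m),&\mathbf T_4&=(G_m^\flat+G_m^\sharp)\nabla_\Tt u_m.
\end{align*}
By~\eqref{eq:mean}, $\|\mathbf T_1\|_1\le2h_\Tt|u_m|_\Tt\sqrt{\Dd_m}$, so $\mathbf T_1\to0$ in $L^1(Q_T)^d$. By~\eqref{eq:sides}, $u_m^\flat u_m^\sharp\to c$ in $L^2(Q_T)$, so $\iint\mathbf T_2\cdot\bV\to\iint c\nabla\mu^D\cdot\bV$. The term $\mathbf T_4$ is bounded in $L^1(Q_T)^d$, hence so is $\mathbf T_3$ by~\eqref{eq:Jsplit}. As $u_mG_m\in X_0$ converges weakly in $L^1(Q_T)$ to $uG$, estimate~\eqref{eq:IBP} gives $\iint\mathbf T_3\cdot\bV\to-\iint uG\dive\bV$.

Both factors of $\mathbf T_4$ converge only weakly, and it remains to prove that
\be\label{eq:T4}
\iint_{Q_T}\mathbf T_4\cdot\bV\longrightarrow2\iint_{Q_T}G\nabla u\cdot\bV.
\ee
We first replace $u_m$ by a function $\psi\in C^1(\ov{Q_T})$. One has
\[
(G_m^\flat+G_m^\sharp)\nabla_\Tt\psi=2\nabla_\Tt(G_m\psi)-(\psi^\flat+\psi^\sharp)\nabla_\Tt G_m.
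\]
By Lemma~\ref{lem:BV}, $\nabla_\Tt G_m$ is bounded in $L^1(Q_T)^d$, and thus so is $\nabla_\Tt(G_m\psi)$. Moreover $\psi^\flat+\psi^\sharp\to2\psi$ uniformly. Using~\eqref{eq:IBP} with the fields $\bV$ and $\psi\bV$, we obtain
\[
\iint_{Q_T}(G_m^\flat+G_m^\sharp)\nabla_\Tt\psi\cdot\bV\longrightarrow2\iint_{Q_T}G\bigl(\dive(\psi\bV)-\psi\dive\bV\bigr)=2\iint_{Q_T}G\nabla\psi\cdot\bV.
\]
The error made in replacing $u_m$ by $\psi$ is at most
\[
C\|G_m\|_{L^{4/3}(0,T;L^2(\O))}\Bigl(\int_0^T|u_m-\psi|_\Tt^4\Bigr)^{1/4}.
\]
By Proposition~\ref{prop:compact}(4), \eqref{eq:strong} and dominated convergence, its upper limit is at most $C\|u-\psi\|_{L^4(0,T;H^1(\O))}$. Letting $\psi\to u$ in this space proves~\eqref{eq:T4}.
\end{proof}

\subsection{Passing to the limit in the entropy inequality}

We begin by showing that the cost of replacing the face concentration by the geometric mean vanishes, even if the limit has vacuum.

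\begin{lemma}\label{lem:R}
If $w_m\in u^D+X_0$ is uniformly bounded and converges in energy, then $\int_0^T\Rr_m(w_m)\to0$.
\end{lemma}
\begin{proof}
Since $|D_\sig w_m|^4\le C\omega(D_\sig w_m)$, the second part of $\Rr_m(w_m)$ is at most $C\sqrt{\Dd_m}\,(\sum_\sig\tau_\sig\omega(D_\sig w_m))^{1/2}$. Its time integral tends to $0$ by~\eqref{eq:strong}.

For the first part, we fix $0<\kappa\le\min(1,\min u^D)$ and use~\eqref{eq:split}. The jump of $\log\max(u_m,\kappa)$ vanishes unless $\max(u_K,u_L)>\kappa$, in which case $\rho_\sig\le\min(1,|D_\sig u_m|/\kappa)$. Together with~\eqref{eq:vacuum} and $\rho_\sig\le1$, this gives
\[
0\le\sum_\sig\tau_\sig\rho_\sig D_\sig u_mD_\sig\log u_m\le C\sqrt\kappa\,\|q_m\|_2+\kappa^{-2}\sum_\sig\tau_\sig\omega(D_\sig u_m).
\]
The last sum is bounded by $|u_m|_\Tt^2\le C$, and it tends to $0$ for a.e. $t$ by Proposition~\ref{prop:compact}(4). The upper limit of the time integral is therefore at most $C\sqrt\kappa$, and we let $\kappa\to0$.
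\end{proof}

The operator $\Delta_\Tt$ is not pointwise consistent on a general admissible mesh. For this reason, we discretize the test functions through a resolvent rather than by interpolation.

\begin{prop}\label{prop:entropy}
The limit $u$ satisfies \eqref{eq:entropy}, and is thus an entropy solution.
\end{prop}
\begin{proof}
{\bf Step 1.} Let $w\in\Kk$ be such that, for some $\eta>0$, the function $f=w-\eta\Delta w$ is bounded and has a positive lower bound. Let $f_m$ be the vector of its cell averages, and let $w_m\in u^D+X_0$ solve
\[
w_m-\eta\Delta_\Tt w_m=f_m\quad\text{in every cell}.
\]
The discrete maximum principle gives $\delta\le w_m\le1/\delta$, with $\delta>0$ independent of $m$. Testing with $w_m-u^D$ gives $|w_m|_\Tt\le C$. By Lemma~\ref{lem:Rellich} and uniqueness for the limit problem, $w_m\to w$ in $L^2(\O)$. Hence $\Delta_\Tt w_m=(w_m-f_m)/\eta\to\Delta w$ in $L^2(\O)$. The computation~\eqref{eq:norms}, without the time integral, shows that $w_m$ converges in energy.

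Let $\hat s_m$ and $\hat t_m$ be the first grid times not smaller than $s$ and $t$, and let $\chi_m$ be the indicator function of $(\hat s_m,\hat t_m)$. Summing~\eqref{eq:Hellinger} and using Lemma~\ref{lem:R}, we get
\[
\|u_m(t)-w_m\|_2^2+\int_0^T\chi_m\Aa_m(w_m)\le\|u_m(s)-w_m\|_2^2+o(1).
\]
The two norms converge. The functions $\chi_m$ and $w_m$ are bounded and converge in measure. By Proposition~\ref{prop:compact}, and since $P\ov q=Pq$,
\[
\int_0^T\chi_m\bigl(\langle G_m,\Delta_\Tt w_m\rangle-\langle w_mP_m,q_m\rangle\bigr)\longrightarrow\int_s^t\!\!\int_\O(G\Delta w-wPq).
\]
By~\eqref{eq:consistency}, the sum over the faces in $\Aa_m(w_m)$ equals $\int_\O(u_m^\flat\nabla_\Tt w_m-w_m^\flat\nabla_\Tt u_m)\cdot\nabla\mu^D+o(1)$. It is bounded, and it converges at each time to $\int_\O(u\nabla w-w\nabla u)\cdot\nabla\mu^D$. Lastly, $\chi_m\sqrt{w_m}\,q_m\rightharpoonup\mathbf 1_{(s,t)}\sqrt w\,\ov q$ in $L^2(Q_T)$ and $|q|\le|\ov q|$, so that
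\[
\liminf_{m\to\infty}\int_0^T\chi_m\langle w_m,q_m^2\rangle\ge\int_s^t\!\!\int_\O wq^2.
\]
This proves~\eqref{eq:entropy} for such $w$.

{\bf Step 2.} Let $w\in\Kk$ be arbitrary. Denote by $R_\eta=(I-\eta\Delta)^{-1}:L^2(\O)\to H^1_D$ the resolvent of the Laplacian with homogeneous mixed boundary conditions. It is a contraction of $L^2(\O)$ and tends strongly to the identity as $\eta\to0$. Set $w_\eta=w+\eta R_\eta(\Delta w+\eta)$. Then
\[
w_\eta-\eta\Delta w_\eta=w+\eta^2,\qquad\Delta w_\eta=R_\eta(\Delta w+\eta)-\eta\longrightarrow\Delta w\quad\text{in }L^2(\O).
\]
By the maximum principle $w_\eta\in\Kk$, and Step 1 applies to $w_\eta$ because $w$ is bounded. Since $w_\eta-w\in H^1_D$, the convergence of the Laplacians and Proposition~\ref{prop:Linf} give $w_\eta\to w$ in $H^1(\O)\cap L^\infty(\O)$. In view of~\eqref{eq:A} and~\eqref{eq:integrability}, $\Aa(u,w_\eta)\to\Aa(u,w)$ in $L^1(0,T)$, and~\eqref{eq:entropy} follows.
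\end{proof}

\section{Uniqueness of the entropy solution}\label{sec:uniqueness}

The algebraic identity behind the next lemma is the monotonicity property of~\cite{JP00,Fis13,MSS26}. As it only involves Laplacians, it can be used without $H^2$ regularity.

\begin{lemma}\label{lem:monotone}
Let $u,w\in\Kk$ with $q[u],q[w]\in L^2(\O)$. Then
\[
\Aa(u,w)+\Aa(w,u)\ge-2\Lambda\|u-w\|_2^2,
\]
where $\Lambda$ depends only on $\eps$, $\lambda$, $\O$, $\Gamma_D$ and an upper bound on $\|u\|_3+\|w\|_3$.
\end{lemma}
\begin{proof}
Set $Z=\sqrt w\,q[u]-\sqrt u\,q[w]$ and $Y=\sqrt w\,P[u]-\sqrt u\,P[w]$. The first two terms of the integrand in~\eqref{eq:A} add up to $\sqrt w\,(\eps^2q[u]-P[u])Z$. The third one is antisymmetric in $(u,w)$, and so is $Z$. Therefore
\[
\Aa(u,w)+\Aa(w,u)=\int_\O(\eps^2Z^2-YZ)\ge-\frac1{4\eps^2}\|Y\|_2^2.
\]
The function $Y$ vanishes where $uw=0$. Elsewhere, $Y=\sqrt{uw}\,(2\log(u/w)+\Phi[u]-\Phi[w])$. The inequality between the geometric and the logarithmic mean reads $\sqrt{uw}\,|\log(u/w)|\le|u-w|$. Hence
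\[
\|Y\|_2^2\le8\|u-w\|_2^2+2\|u\|_3\|w\|_3\,\|\Phi[u]-\Phi[w]\|_6^2.
\]
The Poisson equation and the Sobolev inequality give
\[
\|\Phi[u]-\Phi[w]\|_6\le C\|u^2-w^2\|_{6/5}\le C\|u+w\|_3\|u-w\|_2,
\]
which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
We double the time variable, as in~\cite{Ben72}. The function $\Xi(t,s)=\|u(t)-\tilde u(s)\|_2^2$ is continuous on $[0,T]^2$. For a.e. $s$, inequality~\eqref{eq:entropy} with $w=\tilde u(s)$ gives $\p_t\Xi\le-\Aa(u(t),\tilde u(s))$ in the sense of distributions in $t$. In the same way, $\p_s\Xi\le-\Aa(\tilde u(s),u(t))$ for a.e. $t$. By~\eqref{eq:integrability}, both right-hand sides belong to $L^1((0,T)^2)$. Fubini's theorem and Lemma~\ref{lem:monotone} then yield
\[
(\p_t+\p_s)\Xi\le2\Lambda\,\Xi
\]
in the sense of distributions on $(0,T)^2$. The continuous function $e^{-\Lambda(t+s)}\Xi(t,s)$ is therefore nonincreasing in the direction $(1,1)$. On the diagonal, this gives $\Xi(t,t)\le e^{2\Lambda t}\Xi(0,0)$.
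\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
By Propositions~\ref{prop:compact}, \ref{prop:weak} and~\ref{prop:entropy}, every subsequence has a further subsequence that converges, in the stated sense, to an entropy solution. This solution is unique by Theorem~\ref{thm:stability}. It determines $\Phi$ through~\eqref{eq:Poisson} and $\bJ$ through~\eqref{eq:weak2}. Hence the whole sequence converges.
\end{proof}

\begin{remark}
The formula~\eqref{eq:C} was used only through \eqref{eq:mean}, \eqref{eq:sign}, and the continuity and conservativity of the flux $-\tau_\sig\Cc_\sig D_\sig\mu$. Theorems~\ref{thm:existence} and~\ref{thm:convergence} thus also hold for the geometric mean $\Cc_\sig=u_Ku_L$, and for the upstream choice $\Cc_\sig=c_K$ if $\mu_K\ge\mu_L$ and $\Cc_\sig=c_L$ otherwise. In both cases the left-hand side of~\eqref{eq:sign} is nonpositive.
\end{remark}

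\appendix

\section{$L^\infty$ bound for the continuous and discrete mixed problems}

For completeness, we recall Stampacchia's estimate with the exponent used in this paper.

\begin{prop}\label{prop:Linf}
There is $C$, depending only on $\O$, $\Gamma_D$ and a lower bound on $\zeta_\Tt$, such that
\[
\|v\|_\infty\le\max_{\sig\in\Ee^D}|v_\sig|+C\|\Delta_\Tt v\|_{12/7},\qquad\forall v\in X.
\]
Similarly, $\|v\|_\infty\le\|v\|_{L^\infty(\Gamma_D)}+C\|\Delta v\|_{12/7}$ for all $v\in H^1(\O)$ with $\Delta v\in L^2(\O)$, where $C$ depends only on $\O$ and $\Gamma_D$.
\end{prop}
\begin{proof}
The two proofs are identical, and we write the discrete one. Let $k\ge k_0=\max_{\Ee^D}|v_\sig|$, let $z=(v-k)^+\in X_0$, and let $a(k)$ be the measure of $\{v>k\}$. By~\eqref{eq:Sob} and H\"older's inequality,
\[
\|z\|_6^2\le C|z|_\Tt^2\le C[v,z]=-C\langle\Delta_\Tt v,z\rangle\le M\|z\|_6\,a(k)^{1/4},\qquad M=C\|\Delta_\Tt v\|_{12/7}.
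\]
Hence $a(l)\le M^6(l-k)^{-6}a(k)^{3/2}$ for $l>k\ge k_0$. By the iteration lemma~\cite[Lemme 4.1]{Sta65}, a nonnegative nonincreasing function with this property vanishes beyond $k_0+8M\,a(k_0)^{1/12}$. The same argument applies to $-v$.
\end{proof}

\end{document}
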